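\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[margin=2.0cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ha}[1]{(\!(#1)\!)}
\numberwithin{equation}{section}

\title{On the existential theory of Hahn fields with imperfect residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an existential Ax--Kochen--Ershov principle with arbitrary parameters for Hahn fields such as $\mathbb{F}_q\Ha{t}\Ha{\mathbb{Q}}$, and answer a question of Dittmann and Fehm on the completions of a global function field.
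\end{abstract}

\maketitle

\section{Introduction}

\noindent
By the theorem of Ax--Kochen and Ershov, a henselian valued field of residue characteristic zero is existentially closed in an extension as soon as its residue field and its value group are. Principles of this kind lie behind the decidability of $\mathbb{Q}_p$ and of the common theory of all $\mathbb{Q}_p$ \cite{Ax}. They are applied to nonstandard models: a saturated model of the theory of $\mathbb{Q}_p$ carries a valuation with residue field $\mathbb{Q}_p$ and divisible value group.

For the completions of a global function field, Dittmann and Fehm \cite{DF} decide several common existential theories. The full theory is open already for a single field $\mathbb{F}_q\Ha{t}$. Here the saturated models have the imperfect residue field $\mathbb{F}_q\Ha{t}$, whereas Kuhlmann's theory of tame fields needs a perfect one. For Hahn fields that theory gives:

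\begin{theorem}[\cite{Kuh16}]\label{thm:tame}
Let $k$ be a perfect field, existentially closed in $l$, and let $\Gamma\subseteq\Delta$ be nontrivial divisible ordered abelian groups. Then $k\Ha{\Gamma}$ is existentially closed in $l\Ha{\Delta}$.
\end{theorem}

Beyond tame fields, the existential results of \cite{DS,AF16,ADF23} take their parameters from a trivially or discretely valued field, and for imperfect parameter fields they assume resolution of singularities or its consequence (R4). See \cite{AF26,Dit26,KK26} for recent work in this direction. Perry and Schreieder \cite{PS} sketch a proof of resolution in large characteristic and report an anonymous Lean proof in every characteristic. That would remove the assumption, but not the restriction on the parameters, and Robinson's test for model completeness needs arbitrary parameters. We will show, without any form of resolution:

\begin{theorem}\label{thm:main}
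Let $k$ be a field of characteristic $p$ with $[k:k^p]<\infty$, let $l/k$ be an extension, and let $\Gamma\subseteq\Delta$ be nontrivial divisible ordered abelian groups of finite rank. Then the valued field $k\Ha{\Gamma}$ is existentially closed in $l\Ha{\Delta}$ if and only if $k$ is existentially closed in $l$.
\end{theorem}

\begin{corollary}\label{cor:main}
For $\Gamma\subseteq\Delta$ as above, a finite system of polynomial equations and inequations over $\mathbb{F}_q\Ha{t}\Ha{\Gamma}$ that is solvable in $\mathbb{F}_q\Ha{t}\Ha{\Delta}$ is solvable in $\mathbb{F}_q\Ha{t}\Ha{\Gamma}$.
\end{corollary}

Kuhlmann \cite{Kuh01} showed that over an imperfect field, additive polynomials in several variables give obstructions which algebraic extensions do not detect. The main step in our proof identifies all obstructions to embedding a Hahn field. The terms are defined in Sections \ref{sec:notation} and \ref{sec:wound}.

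\begin{theorem}\label{thm:obstruction}
Let $\kappa$ be a field with finite $p$-basis $t$, let $E$ be an admissible subfield of $L=\kappa\Ha{\RR}$, and let $\Omega$ be an $|L|^+$-saturated henselian valued $t$-field. An embedding $E\to\Omega$ extends to $L$ if and only if every torsor over $E$ under a wound unipotent $\kappa$-group that has an $L$-point also has an $\Omega$-point.
\end{theorem}

A wound group also settles the question posed in \cite[\S5]{DF}:

\begin{theorem}\label{thm:def}
Let $K$ be a global function field. In the language of rings with constants for $K$,
\begin{enumerate}[$(a)$]
\item some existential formula defines the valuation ring in almost all completions of $K$,
\item no universal formula does so.
\end{enumerate}
\end{theorem}

We do not prove that $\mathbb{F}_q\Ha{t}$ is model complete or decidable. Corollary \ref{cor:main} is Robinson's test for a family of Hahn fields, and these do not include the saturated models, see Remark \ref{rem:limit}.

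The Hahn field is exhausted by extensions generated by torsors under additive groups (Section \ref{sec:steps}). To extend an embedding along one of them while keeping a given wound torsor trivial, we restrict the torsor to small discs. Either it comes from the smaller field, or moving the embedding inside a disc reduces the problem to a torsor under a proper subquotient (Section \ref{sec:embed}). The latter can happen only finitely often. Sections \ref{sec:wound} and \ref{sec:orbits} supply the group theory, and Section \ref{sec:def} proves Theorem \ref{thm:def}.

Several ideas are borrowed. The treatment of principal parts is due to Tits \cite[App.~B]{CGP}, and induction along truncations goes back to \cite{MR}. Lemma \ref{lem:generic} is a version in several variables of an argument of Kaplansky \cite{Kap}. That a cover acquires a group of translations on its critical disc is familiar from Saito's ramification theory \cite{Saito}.

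\section{Notation and preliminaries}\label{sec:notation}

\noindent
All fields have characteristic $p>0$, and $q,Q$ denote powers of $p$. Valuations are written additively, and embeddings of valued fields respect them. The rank of an ordered abelian group is the number of its nonzero convex subgroups. Elements of a Hahn field are written $x=\sum c_\gamma s^\gamma$, with truncations $x_{<\gamma}$. The field generated by a truncation closed set is truncation closed \cite[Thm.~1.1]{vdD}.

We fix a finite tuple $t$, which all embeddings preserve. A \emph{$t$-field} is a field with $p$-basis $t$. Its elements are uniquely of the form $x=\sum_{I<q}t^I\lambda^q_I(x)^q$, where $I$ runs over the multi-indices with entries less than $q$. If $F\ni t$ is a subfield, then $\lambda^p_I$ maps the field $F^{pq}[t]$ into $F^q[t]$. Extensions of $t$-fields are separable, and every finitely generated separable extension of a $t$-field embeds into a $t$-field.

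We fix a $t$-field $\kappa$. A \emph{$\lambda$-polynomial} is a term built from constants in $\kappa$, the ring operations and the $\lambda^p_I$. A \emph{valued $t$-field} is a $t$-field with a valuation $v$ for which $t$ is integral and has $p$-independent residues. In such a field $v(x)=q\min_Iv(\lambda_I^q(x))$. It is \emph{over $\kappa$} if it contains $\kappa$ as a trivially valued subfield.

For a tuple $x$ we put $v(x)=\min_i v(x_i)$ and define its \emph{height} as $h(x)=\max(0,-v(x))$. We call $x$ \emph{integral} if $h(x)=0$, and write $x\equiv y$ if $v(x-y)>0$. We write $O(\epsilon)$ for a quantity that is at most a constant integer multiple of $\epsilon$. By induction on terms, for each $\lambda$-polynomial $f$ there is $C$ such that in all valued $t$-fields over $\kappa$
\begin{equation}\label{eq:poly}
h(f(x))\le Ch(x),\qquad v(f(x)-f(y))\ge \tfrac1C v(x-y)-Ch(x)\quad\text{if }v(x-y)\ge0 .
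\end{equation}
For a polynomial $f$ the factor $\frac1C$ can be omitted. We also use heights on polynomial rings $L[z]$ with a Gauss valuation, viewed inside the valued $t$-field $L(z^{1/p^\infty})$. If $L$ is trivially valued, one variable has value $-1$ and the others have value $0$, then $h$ is the degree in that variable. So estimates for heights are also estimates for degrees.

A subfield of $\kappa\Ha{\RR}$ is \emph{admissible} if it is a truncation closed $t$-field containing $\kappa$ and all monomials $s^\gamma$.

\begin{lemma}\label{lem:lift}
Let $\Omega$ be an $\aleph_1$-saturated henselian valued field with $\RR\subseteq v\Omega$. Let $\Omega^\circ$ be the ring of elements whose value exceeds some real number, and $\overline\Omega$ its residue field. Then $\overline\Omega$ is complete. If $E\subseteq\Omega^\circ$ is a field and $F/E$ is finitely generated and separable, every $E$-homomorphism $F\to\overline\Omega$ lifts to an $E$-homomorphism $F\to\Omega^\circ$.
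\end{lemma}

\begin{proof}
Completeness follows from saturation. The valuation ring $\Omega^\circ$ is henselian, so we can lift a separating transcendence basis and apply Hensel's lemma.
\end{proof}

\section{Torsors under wound groups}\label{sec:wound}

\noindent
Groups are affine group schemes of finite type over $\kappa$. A \emph{wound group} is a smooth unipotent group $H$, not necessarily connected, such that every morphism $\mathbb{A}^1\to H$ is constant. We use the following facts.
\begin{itemize}
\item A smooth unipotent group is wound if and only if it has no subgroup $\Ga$, and this is insensitive to separable extensions of $\kappa$. It has a largest split subgroup $H_s$, which is normal, and $H/H_s$ is wound \cite[\S B.3]{CGP}.
\item A smooth commutative group killed by $p$ embeds into a vector group, and quotients of vector groups are vector groups \cite[\S B.1]{CGP}.
\item Every group has a largest smooth subgroup, which has the same points in all separable extensions of $\kappa$ \cite[Lemma C.4.1]{CGP}.
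\item Orbits of unipotent groups on affine varieties are closed \cite{Ros61}. Homogeneous spaces of split unipotent groups are affine spaces \cite[Thm.~5]{Ros63}, and torsors under such groups over affine schemes are trivial.
\end{itemize}

For a homomorphism $A\colon\Ga^n\to\Ga^m$ we write $A(y)=\sum_lA^{(l)}(y_l)$, let $a_ly_l^{q_l}$ be the leading term of $A^{(l)}$, and put $A^+(y)=\sum_la_ly_l^{q_l}$.

\begin{lemma}\label{lem:additive}
Suppose that $\ker A$ is wound. After composing $A$ with an automorphism of $\Ga^n$, there is an additive $\lambda$-polynomial map $\psi$ such that in every valued $t$-field over $\kappa$
$$
\psi(A^+y)=y,\qquad v(A^+y)=\min_lq_lv(y_l),\qquad v(A^+\psi(b))\ge v(b).
$$
In particular $h(Ay)=h(A^+y)=\max_lq_lh(y_l)$ and $h(Ay-A^+y)\le h(Ay)/p$.
\end{lemma}

\begin{proof}
No $A^{(l)}$ vanishes, in any coordinates. Choose coordinates with $\sum q_l$ minimal. Suppose $A^+c=0$ with $0\ne c\in\kappa^n$, and choose $i$ with $c_i\neq0$ and $q_i$ maximal. Substituting $c_iy_i$ for $y_i$, and $y_l+c_ly_i^{q_i/q_l}$ for the other $y_l$ with $c_l\ne0$, lowers $q_i$. This is impossible.

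So for $q=\max q_l$ the vectors $a_lt^{q_lI}$ with $I<q/q_l$ are independent over $\kappa^q$. Extend them to a $\kappa^q$-basis of $\kappa^m$. In a valued $t$-field $L$ over $\kappa$ this is an $L^q$-basis of $L^m$, and the value of a vector is the least value of its coordinates. Define $\psi$ so that $A^+\psi$ is the projection onto the span of the $a_lt^{q_lI}$.
\end{proof}

\begin{proposition}\label{prop:pres}
Let $H$ be a wound group. There are an affine space $B=\prod_{j=1}^d\mathbb{A}^{m_j}$, an $H$-torsor $\mathcal{E}$ over $B$ with trivial fibre $\mathcal{E}_0$, smooth surjections $A_j\colon\Ga^{n_j}\to\Ga^{m_j}$ as in Lemma \ref{lem:additive}, and polynomial maps $c_j$, with the following properties for every $\kappa$-algebra $R$. Every $H$-torsor over $R$ is isomorphic to $\mathcal{E}_b$ for some $b\in B(R)$. The isomorphisms $\mathcal{E}_b\to\mathcal{E}_{b'}$ correspond functorially to the tuples $u\in\prod_jR^{n_j}$ with
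\begin{equation}\label{eq:gauge}
b'_j=b_j+A_j(u_j)+c_j(b_{<j},u_{<j})\qquad(j=1,\dots,d).
\end{equation}
The identity corresponds to $u=0$, and $c_j(b_{<j},0)=0$.
\end{proposition}

\begin{proof}
Let $Z$ be the Zariski closure of the $p$-torsion in the centre of $H(\kappa^{\rm sep})$. We claim that $H/Z$ is wound. Otherwise there is a nonconstant $\varphi\colon\mathbb{A}^1\to H/Z$ over $\kappa^{\rm sep}$ with $\varphi(0)=1$. Passing to iterated commutators with constants, we may assume that its values are central. The commutator with a fixed element and the $p$-th power define morphisms $H/Z\to H$, and their composites with $\varphi$ are constant. So all lifts of the values of $\varphi$ are central and killed by $p$, whence $\varphi=1$.

By induction on the length of a central series with quotients killed by $p$, we have $B'$ and $\mathcal{E}'$ for $H/Z$. Write $Z=\ker A$ with $A\colon\Ga^n\to\Ga^m$ smooth and surjective. Then $H^1(R,Z)=R^m/A(R^n)$ and $H^2(R,Z)=0$. Hence $\mathcal{E}'$ lifts to an $H$-torsor $\mathcal{E}''$ over $B'$, which we may take trivial at $0$. Over $B=B'\times\mathbb{A}^m$ let $\mathcal{E}$ be its twist by the $Z$-torsor $A$. Two lifts of an $H/Z$-torsor differ by a $Z$-torsor, so every $H$-torsor is some $\mathcal{E}_b$.

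The lifts to $\mathcal{E}''$ of the universal isomorphism for $\mathcal{E}'$ form a $Z$-torsor over the affine space with coordinates $(b_{<d},u_{<d})$. It has an equation $A(u_d)+c_d=0$, and this gives (\ref{eq:gauge}) for $j=d$. Finally translate $u_d$ by the section that the identity defines over $u_{<d}=0$.
\end{proof}

We fix such a \emph{presentation} of $H$ and abbreviate (\ref{eq:gauge}) to $b'=u*b$. We write $b\cong b'$ over $R$ if $b'=u*b$ for some $u$ over $R$, and call $b$ \emph{trivial} if $b\cong0$. By functoriality, composition and inversion of isomorphisms are given by polynomials. Let $\kappa_0\subseteq\kappa$ be generated by $t$ and the coefficients of all these polynomials and of the $\psi_j$, and let $q_0$ be the largest degree of an $A_j$. Unless we say otherwise, implied constants depend only on the presentation.

\begin{lemma}\label{lem:est}
Let $L$ be a valued $t$-field over $\kappa$, and $b,b'\in B(L)$.
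\begin{enumerate}[$(a)$]
\item If $b'=u*b$, then $h(u_{\le j})=O(h(b_{\le j},b'_{\le j}))$.
\item If $b\cong b'$ over a ring $\kappa_0\subseteq R\subseteq L$, then $h(b_j+A_j(a))=O(h(b_{<j},b'))$ for some $a\in R^{n_j}$.
\item There is a constant $C$ such that $v(b-b')>Ch(b)$ implies $b\cong b'$ over the henselization of $\kappa_0(b,b')$.
\item For every $N\geq 1$ there is a $\lambda$-polynomial map $\eta_N$ with constants in $\kappa_0$ such that $h(\eta_N(b)*b)\le h(b)/N$ for all $b$ that are trivial over $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem:additive} by induction on $j$, and (b) follows from (a). For (c), solve (\ref{eq:gauge}) successively: as $A_j$ is smooth, Hensel's lemma solves $A_j(a)=e$ with $v(a)\ge v(e)$ whenever $v(e)>0$.

For (d), suppose that $h(\beta+A_ja)\le\epsilon$ for some $a$. Then $e=\beta+A_j^+a$ has height at most $\max(\epsilon,h(\beta)/p)$, and $\beta-A_j^+\psi_j(\beta)=e-A_j^+\psi_j(e)$. So $\beta-A_j\psi_j(\beta)$ also has height at most $\max(\epsilon,h(\beta)/p)$. Now choose $u_1,u_2,\dots$ in turn, obtaining $u_j$ by $n$ such steps from $\beta=b_j+c_j(b_{<j},u_{<j})$. By (b), applied to $(u_{<j},0)*b$ and $0$, we can take $\epsilon=O(h((u*b)_{<j}))$. All $u_j$ have height $O(h(b))$, so $h(u*b)=O(h(b)/p^n)$, with constants independent of $n$.
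\end{proof}

A polynomial $\sum_I\beta_Iz^I$ with coefficients in $L^m$, in one or several variables, is \emph{reduced} for $A$ if $\psi(\beta_I)_l=0$ whenever $I\neq0$ and $q_l\mid I$. An element $b\in B(L[z])$ is \emph{reduced} if each $b_j$ is reduced for $A_j$. This property is preserved by scaling the variables by $q_0$-th powers and by passing to residues.

\begin{lemma}\label{lem:reduced}
Let $L$ be a valued $t$-field over $\kappa$ and $b\in B(L[z])$.
\begin{enumerate}[$(a)$]
\item There is exactly one $u$ over $L[z]$ with prescribed $u(0)$ such that $u*b$ is reduced. Its coefficients are $\lambda$-polynomials in $u(0)$ and the coefficients of $b$. These have constants in $\kappa_0$ and depend only on a bound for $\deg b$.
\item For any Gauss valuation, if $u*b$ is the sum of a reduced and an integral element, then $h(u)=O(h(b,u(0)))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a(0)=0$ and let $\mu$ be reduced for $A$. Applying $\psi$ to each coefficient shows that $v(A^+a-\mu)\le v(A^+a)$. Hence $h(Aa)\le h(Aa-\mu)$. Taking $a=u_j-u_j(0)$ gives (b) by induction on $j$. Applied to degrees, the same inequality gives uniqueness in (a). For existence, remove the offending terms $a_lc^{q_l}z^I$ in order of decreasing degree by subtracting $A^{(l)}(cz^{I/q_l})$.
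\end{proof}

A \emph{proper subquotient} of $H$ is a group $H'/N$, where $H'\subseteq H$ is a closed subgroup scheme, $N$ is normal in $H'$, and $(H',N)\ne(H,1)$.

\begin{proposition}\label{prop:wf}
There is no infinite sequence of wound groups in which each is a proper subquotient of the previous one.
\end{proposition}

\begin{proof}
In such a sequence first the dimension and then the number of geometric components become constant. We get a group $H$ with a strictly increasing chain of finite normal subgroups $N_i$ such that all $H/N_i$ are wound. Choose a central series $(H^j)$ of $H$ with quotients killed by $p$, and let $j$ be maximal such that the $M_i=N_i\cap H^j$ have unbounded order. Dividing by the eventual value of $N_i\cap H^{j+1}$, we may assume that this intersection is trivial. Then the $M_i$ are central and killed by $p$.

Let $Z$ be the schematic closure of their union. Over $\overline\kappa$, the group $M_i$ maps onto the finite group $Z/Z_{\rm red}$ for large $i$. So $Z/M_i$ is smooth for large $i$, and it is wound since it embeds into $H/N_i$. We have found a smooth commutative group $G$, killed by $p$, with finite subgroups $M$ of unbounded order such that $G/M$ is wound.

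Write $G=\ker(A\colon\Ga^n\to\Ga^m)$ and factor $A=A'\circ\pi$, where $\pi\colon\Ga^n\to\Ga^n/M\cong\Ga^n$. Since $\ker A'=G/M$ is wound, Lemma \ref{lem:additive} shows that in suitable coordinates all components of $\pi$ have degree at most $\deg A$. By B\'ezout's theorem $M$ has order at most $(\deg A)^n$, a contradiction.
\end{proof}

\section{Orbits of split groups}\label{sec:orbits}

\noindent
We next show that being close to an orbit is governed by a torsor under a wound group. Heights of points of a $\kappa$-variety refer to fixed affine coordinates.

\begin{proposition}\label{prop:orbit}
Let a split unipotent group $U$ act linearly on a finite-dimensional space $S$, and let $\bar g\in S(\kappa)$. Let $H$ be the largest smooth subgroup of the stabiliser of $\bar g$, and $G=H/H_s$. There is a constant $C$ such that the following holds for all valued $t$-fields $E\subseteq L$ over $\kappa$.
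\begin{enumerate}[$(a)$]
\item If $H$ is wound, then $h(w)\le Ch(w\bar g)$ for all $w\in U(L)$.
\item Suppose that $L$ is henselian, $g\in S(E)$ and $w\in U(L)$. Let $\epsilon,\delta\in vE$ be positive with $h(w)\le\epsilon$ and $v(w^{-1}g-\bar g)\ge\delta\ge C\epsilon$. Then there is a $G$-torsor $Y$ over $E$ with $Y(L)\ne\emptyset$ and the following property. For every valued $t$-field $\Omega\supseteq E$ with $Y(\Omega)\neq\emptyset$ there is $w_1\in U(\Omega)$ with $h(w_1)\le C\epsilon$ and $v(w_1^{-1}g-\bar g)\ge\delta/C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi\colon U\to U/H\cong\mathbb{A}^n$ be the quotient map. We first find a $\lambda$-polynomial map $f\colon S\to\mathbb{A}^n$ with $f(w\bar g)=\pi(w)$ for all points $w$ in $t$-fields.

For an affine $\kappa$-scheme $X$ let $X_q$ be its Weil restriction along the $q$-power map of $\kappa$. It comes with a morphism $X_q\to X$, which for affine space is $(x_I)\mapsto\sum t^Ix_I^q$. The limit of the $X_q$ is the relative perfection of $X$ \cite[\S1]{Kato}. It is reduced, and its local rings at generic points are $t$-fields. Hence, if $X$ is the stabiliser of $\bar g$, then $X_q\to X$ factors through $H$ for some $q$. The smooth unipotent group $U_q$ acts on the affine space $S_q$, and $\lambda^q(\bar g)$ has a closed orbit isomorphic to $U_q/X_q$. The map $U_q\to U\to\mathbb{A}^n$ descends to this orbit and extends to $S_q$. Composing with $\lambda^q$ gives $f$.

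The map $U/H_s\to\mathbb{A}^n$ is a $G$-torsor. By Proposition \ref{prop:pres} and Lemma \ref{lem:est}(a), its points over $y$ have height $O(h(y))$. With (\ref{eq:poly}) this proves (a).

For (b), let $Y$ be the fibre over $y=f(g)\in E^n$, and let $o\colon U/H\to S$ be the orbit map. By (\ref{eq:poly}) we have $h(y)=O(\epsilon)$. If $\delta/\epsilon$ is large, then also $y-\pi(w)$ and $o(y)-g$ have value at least $\delta/C'$ for a constant $C'$, and $w^{-1}y\equiv\pi(1)$. As $\pi$ is smooth, Hensel's lemma gives $Y(L)\ne\emptyset$. A point of $Y(\Omega)$ has height $O(\epsilon)$. A section of $U\to U/H_s$ lifts it to $w_1\in U(\Omega)$ of height $O(\epsilon)$ with $w_1\bar g=o(y)$, and this is as required.
\end{proof}

Now let $H$ be a wound group with a presentation. Embed $H$ into the group $U$ of unitriangular matrices of some size, and embed $U/H$ equivariantly as a closed subvariety of a representation $S$. As $U$-torsors over $B$ are trivial, $\mathcal{E}$ is the pullback of $U\to U/H$ along a morphism $b\mapsto g_b$, and we may assume that $g_0$ is the base point. The isomorphisms $u\colon\mathcal{E}_b\to\mathcal{E}_{b'}$ correspond to the $w\in U$ with $wg_b=g_{b'}$, and $w$ is polynomial in $(b,u)$. By Hensel's lemma, over a henselian field
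\begin{equation}\label{eq:hensel}
wg_b\equiv g_0\ \text{ for some } w\in U\quad\Longrightarrow\quad b\text{ is trivial.}
\end{equation}
For a tuple of variables, let $U_D$ be the group of unitriangular matrices whose $(i,j)$-entry is a polynomial in them of degree at most $D(j-i)$. Together with the translations of the variables it generates a split unipotent group $\widetilde U_D$. This group acts on the polynomials with coefficients in $S$, which form a union of finite-dimensional representations.

\begin{lemma}\label{lem:translate}
For every $D$ there is $\theta>0$ with the following property. Let $\nu\in B(\kappa[y])$ be reduced and nonzero, with $\nu(0)=0$ and $\deg\nu\le D$. Suppose that $\nu(y+x^Q)\cong\mu$ over $\kappa[x,y]$, where $\deg_y\mu\le D$ and $\deg_x\mu\le\theta Q$. Let $D'$ be sufficiently large, and let $\widetilde H$ be the largest smooth subgroup of the stabiliser of $g_\nu$ in $\widetilde U_{D'}$. Then $\widetilde H/\widetilde H_s$ is a proper subquotient of $H$.
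\end{lemma}

\begin{proof}
We first show that $\widetilde H$ is not wound if $\theta$ is small. By Lemma \ref{lem:est}(a), the isomorphism has degree $O(D)$ in $y$. So for some $D'$ depending only on $D$ there is $w\in\widetilde U_{D'}(\kappa[x])$ of degree at least $Q$ in $x$ such that $wg_\nu=g_\mu$ has degree $O(\theta Q)$ in $x$. Suppose there are such data with $\theta\to0$ and $\widetilde H$ wound, and take their ultraproduct. The resulting $\widetilde H$ over $\kappa^*$ is wound, because a nonconstant map from $\mathbb{A}^1$ to the stabiliser would transfer to almost all factors. This contradicts Proposition \ref{prop:orbit}(a), applied over $\kappa^*$ to the ultrapower of $\kappa(x^{1/p^\infty})$ with the degree valuation.

So $\widetilde H$ has a subgroup $T\cong\Ga$, also for all larger $D'$. Write its action as $g(y)\mapsto w_a(y)g(y-P(a))$. Let $\widetilde H_0\subseteq\widetilde H$ be the scheme-theoretic kernel of the translation part. Evaluation at $y=0$ is a homomorphism $\widetilde H_0\to H$, and it is injective on $\kappa^{\rm sep}$-points by Lemma \ref{lem:reduced}(a). Hence every morphism $\mathbb{A}^1\to\widetilde H_0$ over $\kappa^{\rm sep}$ is constant. Applied to $T$, this gives $P\ne0$. Applied to commutators with $T$, it shows that $T$ is central in $\widetilde H$.

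A point $w$ of $\widetilde H_0$ in any $\kappa$-algebra therefore satisfies $w(P(a))=w_a(P(a))\,w(0)\,w_a(P(a))^{-1}$. So $\widetilde H_0\to H$ has trivial kernel and is a closed immersion, and $\widetilde H/\widetilde H_s$ is a quotient of $\widetilde H/T\cong\widetilde H_0/\ker P$. Finally $\ker P\ne1$. Otherwise $P$ is invertible, and putting $a=P^{-1}(y)$ gives $g_\nu=w(y)g_0$ with $w(0)=1$. Then $\nu=0$ by Lemma \ref{lem:reduced}(a).
\end{proof}

\section{Subfields of a Hahn field}\label{sec:steps}

\noindent
From now on $L=\kappa\Ha{\RR}$. Let $E\subseteq L$ be a $t$-field. A \emph{chart} over $E$ is a finitely generated extension $E\subseteq F\subseteq L$ together with a separating transcendence basis $x_1,\dots,x_r$ and real numbers $\rho_i\le\sup v(x_i-E)$ subject to the following condition. Let $\tau_i\colon F\to F[[z]]$ be the $E$-homomorphism with $x_i\mapsto x_i+z$ that fixes the other $x_j$, and write $\tau_i(f)=\sum_nf_{i,n}z^n$. Then
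\begin{equation}\label{eq:chart}
v(f_{i,n})+n\rho_i\ge v(f)\qquad\text{for all } f,i,n.
\end{equation}
It suffices to check this on a ring with fraction field $F$. If $F$ is a chart, then so is $F^q[t]=EF^q$, with the $x_i^q$ and $q\rho_i$.

\subsection*{Ramified torsors}

For $b\in B(F)$ let $h_F(b)$ be the infimum of the $h(b')$ with $b'\cong b$ over $F$. We show that if it is positive, the torsor varies on a disc of comparable size.

\begin{lemma}\label{lem:deriv}
Let $A$ be one of the $A_j$, and let $F$ be a chart with $\kappa_0\subseteq F^{q_0}[t]$. Put $L_q=\sum_{q_l\le q}a_lL^{q_l}$, and let $\beta\in F^m$ and $\epsilon>0$. Suppose that, up to errors of height less than $\epsilon$, we have $\beta\in L_{q_0}$, and $s^{q\rho_i}\beta_{i,q}\in L_q$ for all $i$ and all $q<q_0$. Then $h(\beta-A^+a)<\epsilon$ for some $a\in F^n$.
\end{lemma}

\begin{proof}
Write $\partial_if=f_{i,1}$. First note that if $f\in F$ and $h(s^{\rho_i}\partial_if)<\epsilon'$ for all $i$, then $f\in F^p[t]$ up to an error of height less than $\epsilon'$. Indeed, choose $e_i\in E$ with $v(x_i-e_i)$ at least almost $\rho_i$, and put $\pi_if=\sum_{n<p}\partial_i^nf\cdot(e_i-x_i)^n/n!$. Then $\pi_1\cdots\pi_rf\in EF^p$, and $f-\pi_1\cdots\pi_rf=\sum_i\pi_1\cdots\pi_{i-1}(1-\pi_i)f$ is estimated by (\ref{eq:chart}).

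The hypothesis on $\beta$ is unaffected by adding an element of $A^+(F^n)$, or an element of $F^m$ of height less than $\epsilon$. We show by induction on $q\le q_0$ that such changes make $\beta\in F^q[t]^m$. Suppose this holds for some $q<q_0$. The set $\lambda^q(L_q)$ is the $L$-span of the vectors $\lambda^q(a_lt^{q_lI})$ with $q_l\le q$. Their entries lie in $\kappa\cap F^p[t]$, and we choose a complement defined over that field. After subtracting an element of $A^+(F^n)$, the vector $\lambda^q(\beta)$ lies in the complement. Then so does $\partial_i\lambda^q(\beta)=\lambda^q(\beta_{i,q})$. By hypothesis $h(s^{\rho_i}\partial_i\lambda^q(\beta))<\epsilon/q$, so the first paragraph makes $\beta\in F^{pq}[t]^m$.

Once $\beta\in F^{q_0}[t]^m$, we take $a=\psi(\beta)\in F^n$.
\end{proof}

\begin{proposition}\label{prop:ramified}
There is a constant $C_1$, depending only on the presentation, with the following property. Let $D\ge q_0$ be a power of $p$, let $F$ be a chart with $\kappa_0\subseteq F^D[t]$, and let $b\in B(F)$ be trivial over $L$ with $h_F(b)>0$. After replacing $b$ by an element isomorphic to it over $F$, there is $i$ such that $\sum_{n<D}b_{i,n}z^n$ is not isomorphic over $L[z]$ to any element that is integral for the Gauss valuation with $v(z)=\rho_i+h(b)/C_1$.
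\end{proposition}

\begin{proof}
Let $C_0$ be a large constant, and choose $\delta>0$ with $C_0^d\delta<h_F(b)$. Choosing $u_1,u_2,\dots$ in turn, we arrange that each $h(b_j)$ is within $\delta$ of the infimum of $h$ on $b_j+A_j(F^{n_j})$. Put $h_0=\delta$ and $h_j=\max(h_{j-1},h(b_j))$. By the choice of $\delta$ there is $j$ with $h_j>C_0h_{j-1}$, and we take the last one. Then $h(b)\le C_0^dh_j$. Put $C_1=8q_0C_0^d$ and $\beta=b_j$.

Suppose that the conclusion fails for every $i$. By Lemma \ref{lem:est}(b) there is a polynomial $a$ such that $\sum_{n<D}\beta_{i,n}z^n+A_j(a)$ has height $O(h_{j-1})$, hence at most $h_j/2$, for the given Gauss valuation. By Lemma \ref{lem:additive}, the bound $h_j/2$ persists when $A_j$ is replaced by $A_j^+$. The coefficient of $z^q$ in $A_j^+(a)$ lies in $L_q$. So for $q<q_0$ we have $s^{q\rho_i}\beta_{i,q}\in L_q$ up to an error of height at most $h_j/2+q_0h(b)/C_1\le5h_j/8$. Since $b$ is trivial over $L$, the same argument shows $\beta\in L_{q_0}$ up to height $h_j/2$.

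Lemma \ref{lem:deriv} now gives $a$ over $F$ with $h(\beta-A_j^+a)<3h_j/4$. Then also $h(\beta-A_ja)<3h_j/4<h_j-\delta$, contrary to the choice of $b_j$.
\end{proof}

\subsection*{Two types of extensions}

We consider the following extensions $E\subseteq E'$ inside $L$.
\begin{enumerate}[(I)]
\item $E=k\Ha{\Gamma}$ for a $t$-field $k\subseteq\kappa$ and a divisible, possibly trivial, group $\Gamma\subseteq\RR$, and $E'=E\kappa(s^\gamma:\gamma\in\RR)$.
\item $E$ is admissible and $E'=E(\mathcal{P})$. Here $\mathcal{P}$ is the set of series $x$ with support in $(-\infty,0)$ such that $x_{<\gamma}\in E$ for all $\gamma<0$.
\end{enumerate}
In both cases $E'$ is generated by a truncation closed set that is stable under the $\lambda^p_I$, so $E'$ is admissible. We write it as a directed union of \emph{standard charts} $F$, each the fraction field of a ring $R$.

For type I, let $\ell\subseteq\kappa$ be finitely generated over $k$, and let $\gamma_1,\dots,\gamma_a\in\RR$ be linearly independent modulo $\Gamma$. Let $R=(E\otimes_k\ell)[s^{\pm\gamma_1},\dots,s^{\pm\gamma_a}]$. It consists of the series whose coefficients lie in a finite-dimensional $k$-subspace of $\ell$ and whose exponents lie in finitely many cosets of $\Gamma$ in $\Gamma\oplus\bigoplus\mathbb{Z}\gamma_i$. A separating transcendence basis of $\ell/k$ and the $s^{\gamma_i}$ make $F$ a chart, with $\rho_i=v(x_i)$.

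For type II, let $x\in\mathcal{P}^n$ and $R=E[x]$. Let $\mathfrak{a}\subseteq\kappa[X]$ be the ideal generated by the additive polynomials $\alpha$ with $\alpha(x)\in E$. It defines a subgroup $V\subseteq\Ga^n$. Fix a monomial order refining the degree, and call a polynomial \emph{normal} if none of its monomials is the leading monomial of an element of $\mathfrak{a}$. The $E$-scheme defined by the equations $\alpha(X)=\alpha(x)$ becomes $x+V$ over $L$, so the normal monomials are a basis of its coordinate ring. Write $f(X+z)=\sum_If_I(X)z^I$. If $f$ is normal, then so are the $f_I$ and the $z^I$ that occur.

\begin{lemma}\label{lem:generic}
If $f\in E[X]$ is normal and nonzero, then $v(f_I(x))>v(f(x))$ for all $I\ne0$.
\end{lemma}

\begin{proof}
We use induction on $\deg f>0$. After scaling by a monomial, $\min_{I\neq0}v(f_I(x))=0$. If $X^I$ is not additive, there is $0<J<I$ with $\binom IJ\ne0$ in $\kappa$. The induction hypothesis for $f_J$ then gives $v(f_I(x))>0$. So $\alpha=\sum_{I\ne0}\overline{f_I(x)}X^I\in\kappa[X]$ is additive, normal and nonzero.

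Let $x'=x_{<\gamma}$ with $\gamma<0$ close to $0$. By the induction hypothesis, the values of the $f_I(x')-\overline{f_I(x)}$ with $I\ne0$ have a positive lower bound independent of $\gamma$. Expanding at $x'$ gives $f(x)\equiv f(x')+\alpha(x-x')$. If $v(f(x))\ge0$, then $\alpha(x-x')=-f(x')_{<0}\in E$, because $\alpha(x-x')$ has negative support. So $\alpha\in\mathfrak{a}$, a contradiction.
\end{proof}

Thus $R$ is the coordinate ring of the above $E$-scheme, and we identify its elements with normal polynomials. As $L/E$ is separable, $V$ is smooth. Hence $V=\ker A_0$ for a smooth surjection $A_0$ onto a vector group, and $A_0(x)$ has entries in $E$. Number the coordinates so that the first $r$ define an \'etale map $V\to\Ga^r$. Then $\tau_i(f)=f(x+\zeta_i)$ for a point $\zeta_i$ of $V$ in $\kappa[[z]]$, so $F$ is a chart with $\rho_i=0$. The map $f\mapsto f(x+z)$ embeds $R$ into $L[V]\subseteq\kappa[V]\Ha{\RR}$ and preserves values.

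For both types, the leading term of a nonzero element of $R$ is a unit of $R$. So $R$ is dense in $F$, and hence in its henselization.

\begin{lemma}\label{lem:finite}
Let $\ell/k$ be a finitely generated extension with $[k:k^p]<\infty$. Let $A\colon\Ga^n\to\Ga^m$ be defined over $\ell$, and suppose that $A^+$ has no nontrivial zero in $\ell$. For every finite-dimensional $k$-space $W\subseteq\ell$ there is another one, $W'$, with the following property. If $\epsilon\ge0$, $a\in\ell\Ha{\RR}^n$, and the coefficients of $A(a)$ at exponents below $-\epsilon$ lie in $W$, then the coefficients of each component $a^{(l)}$ at exponents below $-\epsilon/q_l$ lie in $W'$.
\end{lemma}

\begin{proof}
Let $q=\max q_l$ and take a normal projective model of $\ell/k$. There is an $\ell^q$-linear map sending $A^+y$ to $(y_l^{q_l})_l$. As the Frobenius of the model is finite, there is an effective Cartier divisor $Z$ such that, for every $e\geq0$, this map sends tuples with poles bounded by $qeZ$ to tuples with poles bounded by $(qe+1)Z$. We may assume that $Z$ also bounds the poles of $W$ and of the coefficients of $A$.

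For $\gamma<-\epsilon$ let $y_{\gamma,l}$ be the coefficient of $a^{(l)}$ at $\gamma/q_l$. We claim that the poles of $y_{\gamma,l}^{q_l}$ are bounded by $NZ$, where $N=2q+4$. The $\gamma$ with $y_\gamma\ne0$ form a well-ordered set, so we can use induction. The coefficient of $A(a)$ at $\gamma$ is $A^+y_\gamma$ plus terms $cy_{\gamma',l}^{q'}$, where $c$ is a coefficient of $A$, $q'\le q_l/p$ and $\gamma'=\gamma q_l/q'<\gamma$. So the poles of $A^+y_\gamma$ are bounded by $(1+N/2)Z$, and those of $y_{\gamma,l}^{q_l}$ by $(2+N/2+q)Z=NZ$.
\end{proof}

\section{Extending embeddings}\label{sec:embed}

\noindent
Let $\Omega$ be an $|L|^+$-saturated henselian valued $t$-field. We call an embedding of an admissible field into $\Omega$ \emph{good} if it satisfies the condition on torsors in Theorem \ref{thm:obstruction}.

Let $E\subseteq E'$ be of type I or II, and let $\iota\colon E\to\Omega$ be an embedding. For type II we assume that $\iota$ is good. For type I we assume given embeddings $\kappa\to\Omega v$ and $\RR\to v\Omega$ compatible with $\iota$, and consider only extensions of $\iota$ that induce them. Such extensions to $E'$ exist. Indeed, on a standard chart we lift $\ell$ by Hensel's lemma and send the $s^{\gamma_i}$ to elements of the right value, and then we use saturation.

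\begin{proposition}\label{prop:key}
The embedding $\iota$ extends to a good embedding of $E'$.
\end{proposition}

We first treat torsors with $h_F=0$.

\begin{lemma}\label{lem:unram}
Let $F\supseteq\kappa_0$ be a standard chart, and let $b\in B(F)$ be trivial over $L$ with $h_F(b)=0$. Then $\iota$ extends to an embedding of $F$ under which $b$ is trivial over $\Omega$.
\end{lemma}

\begin{proof}
By density and Lemma \ref{lem:est}(c) we may assume that $b\in B(R)$, and that $b$ is isomorphic over $R$ to elements of arbitrarily small height. Put $\widehat R=R$ for type I and $\widehat R=L[V]$ for type II. In the second case we apply our estimates on each component of $V$.

\emph{Step 1: $b$ is isomorphic over $\widehat R$ to an integral element $\hat b$.} Suppose that $u_{<j}$ makes $(u*b)_{<j}$ integral, and put $\beta=b_j+c_j(b_{<j},u_{<j})$. By Lemma \ref{lem:est}(b), for each $\epsilon>0$ there is $a_\epsilon$ over $\widehat R$ with $h(\beta+A_ja_\epsilon)\le\epsilon$. For $\epsilon'<\epsilon$ the $l$-th components of $a_\epsilon$ and $a_{\epsilon'}$ agree at exponents below $-\epsilon/q_l$. So they define a tuple $u_j$ of series with negative support for which $\beta+A_ju_j$ is integral.

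It remains to see that $u_j$ lies in $\widehat R$. For type II this is Lemma \ref{lem:finite}, applied to the function fields of the components of $V$. For type I apply that lemma over $\ell(z_1,\dots,z_a)/k$ after substituting $z_is^{\gamma_i}$ for $s^{\gamma_i}$. This bounds both the coefficients and the cosets of the exponents.

For type I we are now done. A trivialisation of $\hat b$ over $L$ is integral by Lemma \ref{lem:est}(a), and applying its residue to $\hat b$ gives an element $\equiv0$ over $E'$. By Lemma \ref{lem:est}(c), any extension of $\iota$ to $E'$ will do.

So consider type II. In the same way, the residue $\bar b\in B(\kappa[V])$ of $\hat b$ has $\bar b(0)$ trivial over $\kappa$. From now on bounds and implied constants may depend on $F$ and $b$, but not on $\epsilon$.

\emph{Step 2: for each $\epsilon>0$ there is $u$ over $R$, of bounded degree, with $h(u*b)=O(\epsilon)$.} Given $u_{<j}$, the element $\beta$ above has bounded degree. By Lemma \ref{lem:est}(b) there is $a$ over $R$ with $h(\beta+A_ja)=O(\epsilon)$. By Lemma \ref{lem:finite} there is a bound $e$ such that $h(a_I(x))=O(\epsilon)$ for all $|I|>e$. Choose a truncation $x'$ of $x$ over $E$ with $h(x-x')\deg a\le\epsilon$. Taylor expansion at $x$ shows that $h(a_I(x'))=O(\epsilon)$ for $|I|>e$. So $u_j=\sum_{|I|\le e}a_I(x')(x-x')^I$ differs from $a$ by height $O(\epsilon)$, as required.

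\emph{Step 3: descent to $E$.} Put $b'=u*b$. The isomorphism from $\hat b$ to $b'(x+z)$ over $L[V]$ has bounded degree, and it has height $O(\epsilon)$ by Lemma \ref{lem:est}(a). Represent $g_{b'}$, $g_{\hat b}$ and $g_{\bar b}$ by normal polynomials. Let $x'$ be a truncation of $x$ over $E$ such that $\xi=x-x'$ has height at most $\epsilon$. The polynomials $f(z)=g_{b'}(x'+z)$ and $e(z)=A_0(z)-A_0(\xi)$ have coefficients in $E$, and
$$
f(\xi+z)=w(z)g_{\hat b}(z)+M(z)A_0(z),\qquad e(\xi+z)=A_0(z).
$$
Here $w\in U(L[z])$ and the matrix $M$ have bounded degree and height $O(\epsilon)$, since $A_0$ generates $\mathfrak{a}$.

Consider the group acting on pairs $(f,e)$ that is generated by some $\widetilde U_D$ and the maps $(f,e)\mapsto(f+Me,e)$, with $M$ in a fixed finite-dimensional $\widetilde U_D$-stable space. It is split unipotent. An element of height $O(\epsilon)$ carries $(g_{\hat b},A_0)$ to $(f,e)$, and $(g_{\hat b},A_0)\equiv(g_{\bar b},A_0)$ with an error independent of $\epsilon$. For small $\epsilon$, Proposition \ref{prop:orbit}(b) gives a torsor over $E$ with an $L$-point, which has an $\Omega$-point because $\iota$ is good.

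Evaluating the conclusion of that proposition at $z=0$, we obtain $\xi_1$ and $w_1\in U(\Omega)$ of height $O(\epsilon)$ such that $e(\xi_1)$ and $w_1^{-1}f(\xi_1)-g_{\bar b(0)}$ have value at least some $\delta>0$ independent of $\epsilon$. By Hensel's lemma we can correct $\xi_1$ by a tuple of value at least $\delta$ so that $e(\xi_1)=0$, and still $w_1^{-1}f(\xi_1)\equiv g_{\bar b(0)}$. Then $x\mapsto x'+\xi_1$ defines an $E$-homomorphism $R\to\Omega$. Under it $b'$ is trivial by (\ref{eq:hensel}), and hence so is $b$.

By Lemma \ref{lem:generic} and Taylor expansion at $x'$, this homomorphism preserves the values of any given finitely many elements of $R$ once $\epsilon$ is small. Saturation finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Products of wound groups are wound. So by saturation it suffices to prove the following for each wound group $H$: if $b\in B(E')$ is trivial over $L$, then $\iota$ extends to an embedding of $E'$ under which $b$ is trivial over $\Omega$. By Proposition \ref{prop:wf} we may assume this for the wound proper subquotients of $H$. By saturation again, it suffices to embed a subfield containing $E$, $\kappa_0$, $b$ and a given finite set.

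\emph{Step 1: choice of a chart.} Choose a power $D\ge q_0$ of $p$ that is large compared with $C_1$ and the other constants of the presentation. Then choose $N$ large in terms of $D$. Consider the $\lambda$-polynomials obtained by applying Lemma \ref{lem:reduced}(a) to a polynomial of degree less than $D$, with $u(0)$ given by $\eta_N$. Choose $Q$ so that they contain at most $\log_pQ$ nested applications of the $\lambda^p_I$.

Since $E'$ is a $t$-field, there is a standard chart $F'$ such that $\kappa_0$, $b$ and the given finite set lie in $F^D[t]$, where $F=F'^Q[t]$. If $h_F(b)=0$, then Lemma \ref{lem:unram} applies to $F'$. Otherwise choose $b$ and $i$ as in Proposition \ref{prop:ramified}, and put
$$
\chi=h(b),\qquad\rho=\rho_i,\qquad b(z)=\sum_{n<D}b_{i,n}z^n.
$$

\emph{Step 2: the critical disc.} As $b$ is trivial over $L$, the family $b(z)$ is isomorphic over $L[z]$ to a reduced $\nu$ with $\nu(0)=0$. Let $\sigma$ be least such that $\nu$ is integral for $v(z)=\rho+\sigma$. By Proposition \ref{prop:ramified}, $\sigma$ exists and $\sigma>\chi/C_1$. From now on we use this Gauss valuation. In the variable $y=s^{-\rho-\sigma}z$, the residue $\bar\nu\in B(\kappa[y])$ is reduced and nonzero, of degree $O(D)$.

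For $n\ge1$ let $u^{(n)}$ be the polynomial with $u^{(n)}(0)=\eta_n(b)$ for which $\nu^{(n)}=u^{(n)}*b(z)$ is reduced. It has coefficients in $E'$, and in $F'$ if $n=N$. By Lemmas \ref{lem:est} and \ref{lem:reduced}, $h(u^{(n)})=O(\chi)$. The isomorphism from $\nu$ to $\nu^{(n)}$ has constant term of height $O(\chi/n)$. So by Lemma \ref{lem:reduced}(b), it has degree $O(D)$ and height $O(\chi/n)$. In particular $h(\nu^{(n)})=O(\chi/n)$.

\emph{Step 3: Lemma \ref{lem:translate} applies to $\bar\nu$.} Let $\tau'\colon F'\to F'[[z']]$ be the $i$-th Taylor homomorphism of $F'$. On $F$ it is $\tau_i$ with $z'^Q$ in place of $z$. Give $z'$ the value $(\rho+\sigma)/Q$, and apply $\tau'$ to the coefficients in $\nu^{(N)}=u^{(N)}*b(z)$. By (\ref{eq:chart}), $\tau'(b(z))-b(z+z'^Q)$ has value at least $D\sigma-\chi$. Moreover $\tau'$ moves the elements of $\kappa_0\subseteq F^D[t]$ by value at least $D\sigma$. By the choice of $D$,
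$$
v\big(\tau'(\nu^{(N)})-\tau'(u^{(N)})*b(z+z'^Q)\big)\ge D\sigma-O(\chi)\ge\chi .
$$
Cutting off $\tau'(u^{(N)})$ at a high power of $z'$, we get a polynomial $\nu'\cong\nu(z+z'^Q)$ over $L[z,z']$ with $v(\nu'-\tau'(\nu^{(N)}))\ge\chi$.

By (\ref{eq:chart}), the terms of $\tau'(\nu^{(N)})$ of degree $n$ in $z'$ have value at least $n\sigma/Q-O(\chi/N)$. Let $\nu''$ be the sum of those with $n\le Q/\sqrt N$. Then
$$
h(\nu'')=O(\chi/N),\qquad v(\nu'-\nu'')\ge\min\big(\chi,\ \chi/(C_1\sqrt N)-O(\chi/N)\big).
$$
The constant term of $\nu''$ is trivial over $L$. So there is $\omega$ such that $\mu=\omega*\nu''$ is reduced with $\mu(0)=0$. By Lemma \ref{lem:reduced}(b), $h(\omega)=O(\chi/N)$, and $\mu$ has degree $O(D)$ in $z$ and $O(Q/\sqrt N)$ in $z'$. Since $N$ is large, $\omega*\nu'\equiv\mu$.

Now $\omega*\nu'$ is isomorphic to the integral element $\nu(z+z'^Q)$. The isomorphism has integral constant term by Lemma \ref{lem:est}(a), so it is integral by Lemma \ref{lem:reduced}(b). Taking residues, with $x=s^{-(\rho+\sigma)/Q}z'$, gives $\bar\nu(y+x^Q)\cong\bar\mu$ over $\kappa[x,y]$. As $N$ is large in terms of $D$, the hypotheses of Lemma \ref{lem:translate} hold.

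\emph{Step 4: moving the embedding.} Take $D'$ large, and let $G=\widetilde H/\widetilde H_s$ be the proper subquotient of $H$ given by Lemma \ref{lem:translate}. The vector $g_{\nu^{(n)}}$, as a polynomial in $y$, has coefficients in $E'$. By Step 2 it is the image of $g_\nu\equiv g_{\bar\nu}$ under an element of $U_{D'}(L)$ of height $O(\chi/n)$. For large $n$, Proposition \ref{prop:orbit}(b) therefore gives a $G$-torsor over $E'$ with an $L$-point. By the induction hypothesis, $\iota$ extends to an embedding $\iota'$ of $E'$ under which this torsor has an $\Omega$-point.

Evaluate the conclusion of Proposition \ref{prop:orbit}(b) at $y=0$ and use (\ref{eq:hensel}). If $n$ is large enough, we find a value of $y$ in $\Omega$, of height at most $\sigma/2$, at which $\nu^{(n)}$ is trivial. So there is $z_1\in\Omega$ with $v(z_1)\ge\rho+\sigma/2$, and $u$ over $\Omega$, such that $u*b(z_1)=0$ under $\iota'$. Here $h(u)=O(\chi)$ by Lemma \ref{lem:est}(a).

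By (\ref{eq:chart}) and Lemma \ref{lem:lift}, the map $f\mapsto\sum_m\iota'(f_{i,m})z_1^m$ is an $E$-homomorphism $F\to\overline\Omega$, and it lifts to $\iota''\colon F\to\Omega$. We have $v(\iota''f-\iota'f)>v(f)$ for $f\ne0$, so $\iota''$ is an embedding inducing the same maps on residues and values as $\iota'$. Both $\iota''(b)-b(z_1)$ and $\iota''(c)-\iota'(c)$ for $c\in\kappa_0$ have value at least $D\sigma/2-\chi$. By the choice of $D$, we get $u*b\equiv0$ under $\iota''$. So $b$ is trivial under $\iota''$ by Lemma \ref{lem:est}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
The condition is clearly necessary. Conversely, the union of a chain of good embeddings is good. So by Proposition \ref{prop:key} and Zorn's lemma we may assume that $\mathcal{P}\subseteq E$.

Then $E$ is dense in $L$. Otherwise $\gamma=\sup\{\gamma':x_{<\gamma'}\in E\}$ is finite for some $x\in L$. We have $s^{-\gamma}x_{<\gamma}\in\mathcal{P}$, so $x_{\le\gamma}\in E$. But $x_{\le\gamma}=x_{<\gamma'}$ for some $\gamma'>\gamma$, as the support is well-ordered.

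Hence $E\to\overline\Omega$ extends to $L$ by continuity. Since $L/E$ is separable, Lemma \ref{lem:lift} and saturation give an embedding $L\to\Omega$ over $E$.
\end{proof}

\begin{theorem}\label{thm:embed}
Let $k\subseteq l$ be $t$-fields, and let $\Gamma\subseteq\Delta$ be divisible of finite rank with $\Delta\ne0$. Let $\Omega\supseteq k\Ha{\Gamma}$ be a henselian valued $t$-field with divisible value group. If $l$ embeds into $\Omega v$ over $k$ and $\Delta$ embeds into $v\Omega$ over $\Gamma$, then $l\Ha{\Delta}$ embeds over $k\Ha{\Gamma}$ into every sufficiently saturated elementary extension of $\Omega$.
\end{theorem}

\begin{proof}
We use induction on the rank of $\Delta$. Let $\Delta_0$ be its largest proper convex subgroup and $\Gamma_0=\Gamma\cap\Delta_0$. Choose complements $\Gamma_1\subseteq\Delta_1$ of $\Gamma_0$ and $\Delta_0$, and view $\Delta_1$ as a subgroup of $\RR$. With $k_0=k\Ha{\Gamma_0}$ and $\kappa=l\Ha{\Delta_0}$ we have $k\Ha{\Gamma}=k_0\Ha{\Gamma_1}$ and $l\Ha{\Delta}\subseteq\kappa\Ha{\RR}$.

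Let $v'$ be the coarsening of $v$ on $\Omega$ by the convex hull of $\Delta_0$, and replace $(\Omega,v,v')$ by a sufficiently saturated elementary extension. The valued field $\kappa$ embeds into $\Omega v'$ over $k_0$, by assumption if $\Delta_0=0$ and by induction otherwise. The embedding $\Delta_1\to v'\Omega$ extends to $\RR$ by saturation. Now Proposition \ref{prop:key} for type I, followed by Theorem \ref{thm:obstruction}, embeds $\kappa\Ha{\RR}$ into $(\Omega,v')$ over $k_0\Ha{\Gamma_1}$. This embedding induces the chosen one on $\kappa$, so it also respects $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $k\Ha{\Gamma}$ is existentially closed in $l\Ha{\Delta}$, then $k$ is existentially closed in $l$, as one sees by taking residues of an integral solution. Conversely, we may enlarge $l$ to an elementary extension of $k$. A $p$-basis $t$ of $k$ is then one of $l$. A sufficiently saturated elementary extension $\Omega$ of $k\Ha{\Gamma}$ satisfies the hypotheses of Theorem \ref{thm:embed}, because the theory of nontrivial divisible ordered abelian groups is model complete. So $l\Ha{\Delta}$ embeds over $k\Ha{\Gamma}$ into an elementary extension of $k\Ha{\Gamma}$.
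\end{proof}

Corollary \ref{cor:main} is the case $k=l=\mathbb{F}_q\Ha{t}$.

\begin{remark}\label{rem:limit}
Let $t$ be a single element. In a Hahn field over $\kappa$, the finite values among the $v(x-\lambda_0^q(x)^q)$ lie in the support of $x$, so they cannot form a strictly decreasing sequence. In an $\aleph_1$-saturated nontrivially valued $t$-field they can: finitely many of these conditions are met by sums $\sum_nt^{p^n}e_n^Q$ with $Q$ large and $v(e_n)$ decreasing. Such a field therefore does not embed into any Hahn field in which $t$ is a $p$-basis of the coefficient field. This is why our argument, which uses truncations to produce extensions of type II, does not yield model completeness of $\mathbb{F}_q\Ha{t}$.
\end{remark}

\section{The valuation ring in almost all completions}\label{sec:def}

\noindent
Let $K$ be a global function field with separating element $t$, and put $Q=p^2$.

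\begin{proposition}\label{prop:def}
Let $v$ be a place of $K$ that is unramified over $\mathbb{F}_p(t)$, with $v(t)=0$ and $\bar t\notin\mathbb{F}_Q$. Then the valuation ring of the completion $\hat K_v$ is $S+tS$, where
$$
S=\{x\in\hat K_v:\ y^Q-y=tx^Q\text{ for some }y\in\hat K_v\}.
$$
\end{proposition}

\begin{proof}
We have $\hat K_v=Kv\Ha{\pi}$ with $t=a^Q+\pi$ and $a\in Kv$. The equation becomes $(y-ax)^Q-\pi x^Q=y$. Suppose that $m=\min(v(y-ax),v(x))$ is negative. The two terms on the left cannot cancel, so the left side has value at most $1+Qm<m\le v(y)$, which is absurd. So $S$ is contained in the valuation ring.

Let $\mathbb{F}=Kv\cap\mathbb{F}_Q$. By Hensel's lemma and the additive Hilbert 90, $S$ is the preimage of the $\mathbb{F}$-hyperplane $\bar S\subseteq Kv$ defined by ${\rm Tr}_{Kv/\mathbb{F}}(\bar tx^Q)=0$. As $\bar t\notin\mathbb{F}$, a hyperplane cannot be a vector space over $\mathbb{F}(\bar t)$. So $\bar t\bar S\ne\bar S$, and hence $\bar S+\bar t\bar S=Kv$.
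\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
Part (a) follows from Proposition \ref{prop:def}, which excludes only finitely many places.

For (b) we adapt the argument of \cite[\S5]{DF}. Suppose that an existential formula $\varphi(x)$ defines the complement of the valuation ring in almost all completions. Then it does so in a nonprincipal ultraproduct $(F,v)$ of them. This field is henselian and separable over $K$, the valuation is trivial on $K$, and $Fv$ is pseudofinite \cite[\S5]{DF}.

Choose $x\in F$ with $v(x)<0$. Together with witnesses for $\varphi(x)$ it generates over $K$ the function field of a smooth, geometrically integral affine variety $X$ over a finite separable extension $C\subseteq F$ of $K$. After shrinking $X$, the element $x$ is a regular function on it whose value at every $F$-point satisfies $\varphi$. Since pseudofinite fields are pseudo algebraically closed, $X$ has an $Fv$-point. By Hensel's lemma it lifts to a point over the valuation ring. The value of $x$ at this point is integral and satisfies $\varphi$, a contradiction.
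\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ADF23} S.~Anscombe, P.~Dittmann and A.~Fehm. Axiomatizing the existential theory of $\mathbb{F}_q\Ha{t}$. \emph{Algebra Number Theory} 17, 2023.

\bibitem{AF16} S.~Anscombe and A.~Fehm. The existential theory of equicharacteristic henselian valued fields. \emph{Algebra Number Theory} 10, 2016.

\bibitem{AF26} S.~Anscombe and A.~Fehm. Existential fragments of theories of henselian valued fields. arXiv:2601.17395.

\bibitem{Ax} J.~Ax. The elementary theory of finite fields. \emph{Ann. of Math.} 88, 1968.

\bibitem{CGP} B.~Conrad, O.~Gabber and G.~Prasad. \emph{Pseudo-reductive groups}. Second edition, Cambridge University Press, 2015.

\bibitem{DS} J.~Denef and H.~Schoutens. On the decidability of the existential theory of $\mathbb{F}_p[[t]]$. In \emph{Valuation theory and its applications II}, AMS, 2003.

\bibitem{Dit26} P.~Dittmann. Existential theories of henselian valued fields under a formal smoothness assumption. arXiv:2602.20736.

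\bibitem{DF} P.~Dittmann and A.~Fehm. On the existential theory of the completions of a global field. arXiv:2401.11930.

\bibitem{vdD} L.~van den Dries. Truncation in Hahn fields. In \emph{Valuation theory in interaction}, EMS, 2014.

\bibitem{Kap} I.~Kaplansky. Maximal fields with valuations. \emph{Duke Math. J.} 9, 1942.

\bibitem{Kato} K.~Kato. Duality theories for the $p$-primary \'etale cohomology I. In \emph{Algebraic and topological theories}, Kinokuniya, 1986.

\bibitem{KK26} H.~Knaf and F.-V.~Kuhlmann. Large imperfect fields are existentially closed in function fields after finite constant extension. arXiv:2606.01310.

\bibitem{Kuh01} F.-V.~Kuhlmann. Elementary properties of power series fields over finite fields. \emph{J. Symbolic Logic} 66, 2001.

\bibitem{Kuh16} F.-V.~Kuhlmann. The algebra and model theory of tame valued fields. \emph{J. Reine Angew. Math.} 719, 2016.

\bibitem{MR} M.-H.~Mourgues and J.-P.~Ressayre. Every real closed field has an integer part. \emph{J. Symbolic Logic} 58, 1993.

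\bibitem{PS} A.~Perry and S.~Schreieder. Resolution of singularities in large characteristic. In \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem{Ros61} M.~Rosenlicht. On quotient varieties and the affine embedding of certain homogeneous spaces. \emph{Trans. Amer. Math. Soc.} 101, 1961.

\bibitem{Ros63} M.~Rosenlicht. Questions of rationality for solvable algebraic groups over nonperfect fields. \emph{Ann. Mat. Pura Appl.} 61, 1963.

\bibitem{Saito} T.~Saito. Wild ramification and the cotangent bundle. \emph{J. Algebraic Geom.} 26, 2017.

\end{thebibliography}

\end{document}
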